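\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Av}{Av}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[NLW down to the Hardy constant]{The energy-critical wave equation with an inverse-square potential, down to the Hardy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing energy-critical wave equation with potential $a|x|^{-2}$ is globally solvable and scatters in every dimension $d\ge3$ and for every $a\ge-(\frac{d-2}2)^2$, the endpoint included. For the focusing equation we prove scattering below the ground state threshold for all $d\ge3$ and $a>-(\frac{d-2}2)^2$. For radial data and $a>0$ we obtain the sharp, larger threshold.
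\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of
\begin{equation}\label{nlw}
\partial_t^2u+\L_au+\mu|u|^{\frac4{d-2}}u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
on $\R^{1+d}$, $d\ge3$. The equation is \emph{defocusing} if $\mu=+1$ and \emph{focusing} if $\mu=-1$. The operator $\L_a$ is the Friedrichs extension of $-\Delta+a|x|^{-2}$ from $C_c^\infty(\R^d_*)$, where $\R^d_*=\R^d\setminus\{0\}$. Put
\[
k=\tfrac{d-2}2,\quad p=\tfrac{2d}{d-2},\quad \nu=\sqrt{k^2+a},\quad \sigma=k-\nu,\quad D=D_a=\nabla+\sigma\tfrac{x}{|x|^2}.
\]
For $a\ge-k^2$ we have $\L_a=D^*D$. The energy of $\vec u=(u,u_t)$ and the energy space are
\[
E_a[\vec u]=\int\tfrac12u_t^2+\tfrac12|Du|^2+\tfrac\mu p|u|^p\,dx,\qquad \H=X\times L^2,
\]
where $X=\{f\in L^p:Df\in L^2(\R^d_*)\}$. By Hardy's inequality, $X=\dot H^1$ if $a>-k^2$. At $a=-k^2$ the space $X$ is strictly larger than $\dot H^1$. The equation and the energy are invariant under $u\mapsto\lambda^ku(\lambda t,\lambda x)$. For $a>-k^2$ and $\beta=\nu/k$, the focusing equation has the static solution
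\[
W_a(x)=[d(d-2)\beta^2]^{\frac{d-2}4}\Bigl[\frac{|x|^{\beta-1}}{1+|x|^{2\beta}}\Bigr]^{\frac{d-2}2}.
\]

Miao, Murphy, and Zheng \cite{MMZ} proved scattering for all data in the defocusing case, and below the ground state in the focusing case, assuming
\[
d\in\{3,4\},\qquad a>-k^2+c_d,\qquad c_3=\tfrac1{25},\quad c_4=\tfrac19 .
\]
The gap $c_d$ reflects the singularity $|x|^{-\sigma}$ that solutions have at the origin. The nonlinearity $W_a^{p-1}$ is locally square integrable only if $a>-k^2+(\frac{d-2}{d+2})^2$. If $\nu\le\frac{d-2}{2(d+1)}$, then $W_a$ is not even locally in the usual scattering space $L^{2(d+1)/(d-2)}$. To reach the Hardy constant we therefore use a different norm, namely
\[
\|u\|_{Z(I)}=\sup_{0<|S|\le|I|^d}|S|^{-1/p'}\int_S\sup_{t\in I}|u(t,x)|\,dx ,
\]
where $I$ is an interval and $S\subset\R^d$ has finite measure. For unbounded $I$ this is the weak $L^p$ norm of $\sup_{t\in I}|u|$.

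\begin{definition}
A \emph{solution} on $I$ is a function with $\vec u\in C(I;\H)$ that satisfies \eqref{nlw} in distributions on $I\times\R^d_*$ and obeys $\|u\|_{Z(I\cap[t_0-\ell,t_0+\ell])}\to0$ as $\ell\to0$ for every $t_0\in I$. Write $\mathbf u=\sqrt{\L_a}\,u+iu_t$. A global solution \emph{scatters} if there are $\mathbf u_\pm\in L^2$ with
\[
\lim_{t\to\pm\infty}\|\mathbf u(t)-e^{-it\sqrt{\L_a}}\mathbf u_\pm\|_{L^2}=0 .
\]
\end{definition}

For $a>-k^2$, this is the usual convergence to a linear wave in $\dot H^1\times L^2$. Our solutions agree with those of \cite{MMZ} in the range treated there; see Lemma~\ref{L:diff}. Our defocusing result is the following.

\begin{theorem}\label{T:def}
Let $d\ge3$, $a\ge-(\frac{d-2}2)^2$, and $\mu=+1$. For every $(u_0,u_1)\in\H$, equation \eqref{nlw} has a unique global solution. It conserves energy and scatters.
\end{theorem}

In the focusing case we write $a\wedge0=\min\{a,0\}$ and $E_a[f]=E_a[(f,0)]$.

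\begin{theorem}\label{T:foc}
Let $d\ge3$, $a>-(\frac{d-2}2)^2$, and $\mu=-1$. If $(u_0,u_1)\in\dot H^1\times L^2$ satisfies
\[
E_a[(u_0,u_1)]<E_{a\wedge0}[W_{a\wedge0}]\quad\text{and}\quad\|D_au_0\|_{L^2}<\|D_{a\wedge0}W_{a\wedge0}\|_{L^2},
\]
then \eqref{nlw} has a unique global solution. It conserves energy and scatters.
\end{theorem}

\begin{theorem}\label{T:rad}
For radial data, Theorem~\ref{T:foc} holds with $a\wedge0$ replaced by $a$.
\end{theorem}

These ranges of $a$ cannot be enlarged. If $f=|x|^{-k}v(\log|x|)$, then
\begin{equation}\label{cyl}
\int|\nabla f|^2+\frac{a|f|^2}{|x|^2}=|\mathbb S^{d-1}|\int_\R|v'|^2+(k^2+a)|v|^2,\qquad \int|f|^p=|\mathbb S^{d-1}|\int_\R|v|^p .
\end{equation}
Take $v$ to be a small constant on a long interval. This shows that for $a<-k^2$ even the defocusing energy is unbounded below. The focusing threshold $E_a[W_a]$ tends to zero as $a\downarrow-k^2$. Since $W_a$ does not scatter, the thresholds in Theorem~\ref{T:rad}, and in Theorem~\ref{T:foc} for $a\le0$, are sharp. We do not treat data at the threshold. Unlike \cite{MMZ}, we also do not obtain space-time bounds that depend only on the energy.

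Let us compare with other work. For $a=0$ the theorems are known; see \cite{Gri,SS,BS,BG,KM,BCLPZ}. We do not use those results. Yang and Zhang \cite{YZ} studied threshold solutions of \eqref{nlw} in dimensions $3,4,5$. Li, Miao, and Zhao \cite{LMZ} proved radial soliton resolution when $a>0$ and $(d-2)\beta$ is an odd integer larger than $2$. They deduced Theorem~\ref{T:rad} for those values of $a$ and stated that they expect it for all $a$. They also report an extension of \cite{MMZ} to $d\ge5$, which we have not seen.

The proof in \cite{MMZ} uses concentration compactness. Ours is direct and has three ingredients.

The first is a linear estimate at regularity $\dot H^{1/2}$, for time-dependent potentials that are dominated by a small function in $L^{d/2,\infty}(\R^d)$. Such potentials were considered in \cite{RV}, and norms that take the supremum in time first were used for the wave equation in \cite{BeGo}. For $a>-k^2$ the estimate comes from known resolvent bounds \cite{KRS,Gut,BPSTZ,BM}. At $a=-k^2$ those bounds fail for radial functions (cf.\ \cite{Miz}). We replace them with a one-sided inequality, which suffices because the defocusing nonlinearity is monotone.

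The second ingredient recovers $\|u\|_Z$ by applying this estimate to the time differences $u(t+h)-u(t)$. The nonlinearity is never differentiated in space, so high dimensions need no special treatment.

The third is a monotonicity argument in light cones. In hyperboloidal coordinates (cf.\ \cite{Tat}), \eqref{nlw} becomes a damped wave equation on the unit ball with the same operator $\L_a$. Its energy is a form of the self-similar energy used in \cite{MZ,KM,DJKM}. We observe that a solution below the threshold is trapped on every spacelike graph. This makes the energy coercive and forces the potential energy to decay, as in the defocusing arguments of \cite{SS,BS}.

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{S:not} collects notation, the quoted results, and the trapping lemma.
\item Section~\ref{S:lin} proves the linear estimates.
\item Section~\ref{S:loc} develops the local theory.
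\item Section~\ref{S:cone} proves the decay estimate in light cones.
\item Section~\ref{S:blow} precludes finite-time blowup.
\item Section~\ref{S:scat} proves scattering.
\end{itemize}

\section{Notation and lemmas}\label{S:not}

We write $\L=\L_a$, $F(u)=|u|^{p-2}u$, and $\delta_hu(t)=u(t+h)-u(t)$. The norm of $L^r(\R^d)$ is $\|\cdot\|_r$, and $L^{r,s}$ denotes a Lorentz space. We set
\[
q=\tfrac{2(d+1)}{d-1},\qquad\kappa=\tfrac1{d+1}=\tfrac12-\tfrac1q=\tfrac dq-k .
\]
Constants may depend on $d$ and $a$. The form domain of $\L$ is $H^1_a$. It equals $H^1$ if $\nu>0$.

Let $\chi_j$ be the usual cutoffs to $\{1/j<|x|<j\}$. For $f\in X$, H\"older's inequality gives $\|f\nabla\chi_j\|_2\lesssim\|f\|_{L^p(\operatorname{supp}\nabla\chi_j)}\to0$. Hence $C_c^\infty(\R^d_*)$ is dense in $X$, and $X\cap L^2\subset H^1_a$. We define $\sqrt\L f$ for $f\in X$ by density, so that $\|\sqrt\L f\|_2=\|Df\|_2$. We also put
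\[
\|\vec w\|_*^2=\|\L^{1/4}w\|_2^2+\|\L^{-1/4}w_t\|_2^2,\qquad \Omega(\vec z,\vec w)=\langle z,w_t\rangle-\langle z_t,w\rangle .
\]
The linear flow preserves both quantities, and $|\Omega(\vec z,\vec w)|\le\|\vec z\|_*\|\vec w\|_*$.

\subsection{Harmonic analysis tools}
By \cite[Theorem~1.2]{KMVZZ1} and duality, for all $a\ge-k^2$,
\begin{equation}\label{equiv}
\|\L^{\pm1/4}f\|_2\sim\|f\|_{\dot H^{\pm1/2}} .
\end{equation}

Let $|\zeta|=1$ and $\Im\zeta>0$. By \cite{KRS} and \cite[Theorem~6]{Gut}, $R_0=(-\Delta-\zeta^2)^{-1}$ is bounded from $L^r$ to $L^s$, uniformly in $\zeta$, whenever $1<r,s<\infty$ and
\[
\tfrac2{d+1}\le\tfrac1r-\tfrac1s\le\tfrac2d,\qquad\tfrac1r>\tfrac{d+1}{2d},\qquad\tfrac1s<\tfrac{d-1}{2d}.
\]
The pair $(q',q)$ belongs to this region. The pairs $(p',q)$ and $(q',p)$ are interior points, and $(p',p)$ is the midpoint of an edge. By real interpolation,
\begin{equation}\label{free}
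R_0:L^{p',2}+L^{q'}\to L^{p,2}\cap L^q\quad\text{uniformly in }\zeta .
\end{equation}

\subsection{Variational analysis}
Let $\nu>0$. Put $\Theta=\|D_{a\wedge0}W_{a\wedge0}\|_2^2$, so that the threshold energy is $\Theta/d$. The sharp Sobolev inequality \cite[Proposition~7.2]{KMVZZ2} states that
\begin{equation}\label{sob}
\|f\|_p^2\le\Theta^{-2/d}\|Df\|_2^2 .
\end{equation}
It also holds with $\nabla$ in place of $D$, because $\|Df\|_2\le\|\nabla f\|_2$ for $a\le0$ and $\Theta=\|\nabla W_0\|_2^2$ for $a\ge0$.

In the setting of Theorem~\ref{T:rad} we put $\Theta=\|D_aW_a\|_2^2$ instead, and take all data, cutoffs, and graphs to be radial. Then \eqref{sob} holds for radial $f$, since a dilation of $v$ in \eqref{cyl} reduces it to the case $a=0$.

In both settings, \eqref{sob} shows that for $0\le c_0<1$,
\begin{equation}\label{coer}
\|f\|_p^p\le(1-c_0)\Theta\quad\Longrightarrow\quad\|f\|_p^p\le(1-c_0)^{2/d}\|Df\|_2^2 .
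\end{equation}
Similarly, $\|Df\|_2^2\le\Theta$ implies $\|f\|_p^p\le\|Df\|_2^2$.

\subsection{Regular solutions}
Let $F_N(u)=\min\{|u|,N\}^{p-2}u$ and $G_N(u)=\int_0^uF_N\le|u|^p/p$. For $a>-k^2$ consider
\begin{equation}\label{reg}
u_{tt}+\L_au+\mu F_N(u)=0 .
\end{equation}
The function $F_N$ is Lipschitz. By standard semigroup theory \cite[Chapter~4]{CH}, data in $\operatorname{Dom}(\L_a)\times H^1$ give a global solution with
\[
\vec u\in C(\R;\operatorname{Dom}(\L_a)\times H^1)\cap C^1(\R;H^1\times L^2).
\]
We call this a \emph{regular solution} with parameters $(a,N)$. It satisfies
\begin{equation}\label{locen}
\partial_t\bigl(\tfrac12u_t^2+\tfrac12|Du|^2+\mu G_N(u)\bigr)=\dv(u_tDu)\quad\text{on }\R^{1+d},
\end{equation}
and we denote its conserved energy by $E_{a,N}$. The analogous identity for a difference of two solutions gives finite speed of propagation. We write $e(u)=u_t^2+|Du|^2+|u|^p$.

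\begin{lemma}[Trapping on graphs]\label{L:trap}
Let $\mu=-1$ and $c_0>0$. Let $u$ be a regular solution with $E_{a,N}\le(1-c_0)\Theta/d$ and $\|Du(t_0)\|_2^2<\Theta$. If $\psi:\R^d\to\R$ is bounded and $1$-Lipschitz, then $\phi(x)=u(\psi(x),x)$ satisfies
\begin{equation}\label{trap}
\|\phi\|_p^p\le\|D\phi\|_2^2\le dE_{a,N}\le(1-c_0)\Theta .
\end{equation}
Moreover $\int e(u(t))\lesssim E_{a,N}$ for all $t$.
\end{lemma}

\begin{proof}
Let $\psi_\theta=(1-\theta)t_0+\theta\psi$, and let $\phi_\theta$ be the trace of $u$ on its graph. Since $u_t,Du\in C^1_tL^2_x$, the function $y(\theta)=\|D\phi_\theta\|_2^2$ is continuous by dominated convergence. Integrating \eqref{locen} up to the graph gives
\[
E_{a,N}=\int\tfrac12(1-|\nabla\psi_\theta|^2)u_t^2+\tfrac12|D\phi_\theta|^2-G_N(\phi_\theta)\,dx .
\]
As long as $y\le\Theta$, the right side is at least $(\frac12-\frac1p)y=y/d$. Thus \eqref{trap} follows by continuity in $\theta$. For constant $\psi$ the same identity bounds $u_t$.
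\end{proof}

\section{Linear estimates}\label{S:lin}

In this section $\nu\ge0$. We begin at a fixed frequency.

\begin{lemma}\label{L:res}
Let $\zeta=\tau+i\gamma$ with $\gamma>0$, and let $z\in H^1_a$ solve $(\L-\zeta^2)z=f=f_1+f_2$ on $\R^d_*$. Put
\[
Q=\|Dz\|_2^2-\zeta^2\|z\|_2^2,\qquad\N=\|f_1\|_{L^{p',2}}+|\zeta|^{-\kappa}\|f_2\|_{q'} .
\]
There are $C_1,C_2>0$, independent of $\zeta$, such that
\begin{equation}\label{res0}
|\Im Q|+|\zeta|^{2\kappa}\|z\|_q^2\le C_1\Re Q+C_2\N^2 .
\end{equation}
If $\nu>0$, then moreover
\begin{equation}\label{res1}
|Q|+\|z\|_{L^{p,2}}^2+|\zeta|^{2\kappa}\|z\|_q^2\lesssim\N^2 .
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $|\zeta|=1$. The form $Q$ is additive when $z$ is split into its spherical means and the remainder. Also, \eqref{res1} implies \eqref{res0} for any $C_1$. It therefore suffices to treat two cases.

\emph{Case 1: $\nu>0$, or $z$ has zero spherical means.} Here $z\in H^1$, and we prove \eqref{res1}. We first recall from \cite{BPSTZ} the proof that
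\begin{equation}\label{kato}
\||x|^{-1}z\|_2\lesssim\||x|f\|_2 .
\end{equation}
On a spherical harmonic of degree $l$, write the radial parts of $z$ and $f$ as $r^{-\frac{d-1}2}e^{i\zeta r}\phi$ and $r^{-\frac{d-1}2}e^{i\zeta r}g$. Then
\[
-\phi''-2i\zeta\phi'+(\nu_l^2-\tfrac14)r^{-2}\phi=g,\qquad\nu_l^2=\nu^2+l(l+d-2),
\]
and $\nu_l$ is bounded away from zero. Multiply by $2re^{-2\gamma r}\bar\phi'$ and take real parts. The boundary terms vanish along suitable sequences because $z\in H^1$. With $\varrho=(1+2\gamma r)e^{-2\gamma r}$ we obtain
\[
\int_0^\infty\varrho\,\bigl(|\phi'|^2+(\nu_l^2-\tfrac14)r^{-2}|\phi|^2\bigr)dr=2\Re\int_0^\infty re^{-2\gamma r}g\bar\phi'\,dr .
\]
Since $\varrho$ is decreasing, Hardy's inequality on intervals $(0,R)$ gives $\int\varrho r^{-2}|\phi|^2\le4\int\varrho|\phi'|^2$. So the left side is at least $\min\{1,4\nu_l^2\}\int\varrho|\phi'|^2$, and \eqref{kato} follows.

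Now $(\L-\zeta^2)(z-R_0f)=-a|x|^{-2}R_0f$. Using \eqref{kato}, \eqref{free}, and $|x|^{-1}\in L^{d,\infty}$, we get $\||x|^{-1}z\|_2\lesssim\N$. Hence $\||x|^{-2}z\|_{L^{p',2}}\lesssim\N$. Applying \eqref{free} to $z=R_0(f-a|x|^{-2}z)$ bounds $z$ in $L^{p,2}\cap L^q$. Finally $Q=\langle f,z\rangle=O(\N^2)$.

\emph{Case 2: $\nu=0$ and $z$ is radial.} Write $z=r^{-k}v$ and $f=r^{-k}g$. Then $(rv')'+\zeta^2rv=-rg$, and H\"older's inequality gives
\[
\int_R^{2R}|g|\,r\,dr\lesssim(1+R)^\kappa\N .
\]
Let $J(r)=J_0(\zeta r)$ and $H(r)=\frac{i\pi}2H_0^{(1)}(\zeta r)$, so that $r(JH'-J'H)=-1$. By variation of parameters,
\[
v=H\alpha+J\beta,\qquad v'=H'\alpha+J'\beta,\qquad\alpha'=rJg,\qquad\beta(r)=\int_r^\infty Hg\,r'dr' .
\]
There is no constant in $\beta$, because $J$ grows exponentially and $z\in L^2$. Put $m=|\alpha(1)|$.

For $r\ge1$ we have $|J|+|J'|\lesssim r^{-1/2}e^{\gamma r}$ and $|H|+|H'|\lesssim r^{-1/2}e^{-\gamma r}$. As $\kappa<\frac12$, it follows that $|v|+|v'|\lesssim r^{-1/2}(m+\N)$ there.

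For $r\le1$ we have $J=O(1)$, $J'=O(r)$, $H=O(\log\frac er)$, and $rH'=-1+O(r)$. Therefore
\[
|v|\lesssim(m+\N)\log^2\tfrac er,\qquad rv'=-\alpha(1)+O(rm)+O(\N\log^2\tfrac er).
\]
These bounds give $\|z\|_q\lesssim m+\N$, since $\frac{2d}{d-1}<q<p$. Integrating by parts on $[1,\infty)$, they also give
\[
\frac{Q}{|\mathbb S^{d-1}|}=\int_0^\infty(|v'|^2-\zeta^2|v|^2)\,r\,dr=\int_0^1|v'|^2r\,dr+O(m^2+\N^2).
\]
In particular $|\Im Q|\lesssim m^2+\N^2$. For $0<\eps<1$,
\[
\int_\eps^1|v'|^2r\,dr\ge\tfrac12m^2\log\tfrac1\eps-Cm^2-C_\eps\N^2 ,
\]
with $C$ independent of $\eps$. Fixing $\eps$ small yields $\Re Q\ge m^2-C'\N^2$. This proves \eqref{res0}.
\end{proof}

Below, $A=A(x)\ge0$ is any weight with $\|A\|_{L^{d,\infty}}\le1$. For $J=[t_1,t_2]$ we put
\[
\A(z,\phi)=\int_J\langle Dz,D\phi\rangle-\langle z_t,\phi_t\rangle\,dt+\langle z_t,\phi\rangle(t_2).
\]
If $\vec z(t_1)=0$, this is the weak form of $\iint(z_{tt}+\L z)\phi$.

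\begin{lemma}\label{L:duh}
Let $\vec z\in L^\infty(J;H^1_a\times L^2)$ solve $z_{tt}+\L z=Ag+f$ on $J\times\R^d_*$, with $\vec z(t_1)=0$. Put $\N=\|g\|_{L^2_{t,x}}+\|f\|_{L^{q'}_{t,x}}$. Then, with new positive constants independent of $J$,
\begin{equation}\label{duh0}
\|\vec z(t_2)\|_*^2+\|z\|_{L^q_{t,x}}^2\le C_1\A(z,z)+C_2\N^2 .
\end{equation}
If $\nu>0$, then $\|\vec z(t_2)\|_*+\|z\|_{L^q_{t,x}}+\|Az\|_{L^2_{t,x}}\lesssim\N$.

Solutions of $w_{tt}+\L w=0$ with data in $H^1_a\times L^2$ satisfy $\|w\|_{L^q_{t,x}}\lesssim\|\vec w(t_1)\|_*$. If $\nu>0$, they also satisfy $\|Aw\|_{L^2_{t,x}}\lesssim\|\vec w(t_1)\|_*$.
\end{lemma}

\begin{proof}
Take $t_1=0$, and continue $z$ past $t_2$ by the linear flow. Apply Lemma~\ref{L:res} to $\hat z(\zeta)=\int_0^\infty e^{i\zeta t}z\,dt$ and integrate in $\tau$.

We have $\|A\hat g\|_{L^{p',2}}\lesssim\|\hat g\|_2$ and $\|A\hat z\|_2\lesssim\|\hat z\|_{L^{p,2}}$. Plancherel's theorem, Minkowski's inequality, and the embedding $\dot H^\kappa(\R)\subset L^q(\R)$ and its dual give
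\begin{gather*}
\int\|\hat g\|_2^2+|\zeta|^{-2\kappa}\|\hat f\|_{q'}^2\,d\tau\lesssim\N^2,\\
\|e^{-\gamma t}z\|_{L^q_{t,x}}^2\lesssim\int|\zeta|^{2\kappa}\|\hat z\|_q^2\,d\tau .
\end{gather*}
Next,
\[
\frac1{2\pi}\int\Re Q\,d\tau=\int_0^\infty e^{-2\gamma t}\bigl(\|Dz\|_2^2-\|z_t\|_2^2+2\gamma\langle z,z_t\rangle\bigr)dt .
\]
For $t>t_2$ the integrand equals $-\frac d{dt}(e^{-2\gamma t}\langle z,z_t\rangle)$. So the right side tends to $\A(z,z)$ as $\gamma\to0$.

It remains to bound $|\Im Q|=2\gamma|\tau|\|\hat z\|_2^2$ from below. Let $\Pi=1_{[1/K,K]}(\sqrt\L)$ and $\phi=\frac12\Pi(z+i\L^{-1/2}z_t)(t_2)$. Uniformly for $0\le\tau\le2K$ and $\gamma\le1$,
\[
\Pi\hat z=ie^{i\zeta t_2}(\zeta-\sqrt\L)^{-1}\phi+O_{L^2}(1).
\]
For $\lambda\in[1/K,K]$ we have $\int_0^{2K}2\gamma\tau|\zeta-\lambda|^{-2}d\tau\to2\pi\lambda$ as $\gamma\to0$. Hence
\[
\liminf_{\gamma\to0}\int|\Im Q|\,d\tau\ge\tfrac\pi2\|\Pi\vec z(t_2)\|_*^2 .
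\]
Letting $K\to\infty$ proves the estimates for $z$.

The estimates for $w$ follow by duality. Let $z$ have a test function $f$ as its source. Then $\A(z,z)=\iint fz$, so \eqref{duh0} gives $\|\vec z(t_2)\|_*\lesssim\|f\|_{L^{q'}_{t,x}}$. Moreover $\iint fw=-\Omega(\vec z,\vec w)(t_2)$. When $\nu>0$, sources $Ag\in L^2_{t,x}$ are handled in the same way.
\end{proof}

\begin{proposition}\label{P:lin}
There is $\eps>0$ with the following property. Let $I$ be an interval, and let $\vec w\in L^\infty_{\rm loc}(I;(X\cap L^2)\times L^2)$ solve
\[
w_{tt}+\L w+Vw=0\quad\text{on }I\times\R^d_* .
\]
Assume that $V\in L^\infty_tL^{d/2}_{\rm loc}(\R^d_*)$ and $Vw^2\in L^1_{\rm loc}(I;L^1)$. Assume also that $V=V_1+V_2$, where
\[
|V_1|\le\eps A^2,\qquad\|V_2\|_{L^{(d+1)/2}_{t,x}}\le\eps,\qquad V_1\ge0\ \text{ if }\nu=0 .
\]
Then for every $t_0\in I$,
\begin{equation}\label{linest}
\sup_{t\in I}\|\vec w(t)\|_*+\|w\|_{L^q_{t,x}}+\||V_1|^{1/2}w\|_{L^2_{t,x}}\lesssim\|\vec w(t_0)\|_* .
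\end{equation}
If $I=[T,\infty)$ and the right side is finite, then $\L^{-1/4}e^{it\sqrt\L}\mathbf w(t)$ converges in $L^2$ as $t\to\infty$.
\end{proposition}

\begin{proof}
By time reversal it suffices to work on $J=[t_1,t_2]$ with $t_1=t_0$. On $J$, both $\|w\|_{L^q}$ and $m=\||V_1|^{1/2}w\|_{L^2}$ are finite. Write $w=w^0+z$, where $w^0$ is the linear solution with data $\vec w(t_1)$. The source $-Vw$ of $z$ satisfies $\N\le\eps^{1/2}m+\eps\|w\|_{L^q}$.

If $\nu>0$, then $m\le\eps^{1/2}\|Aw\|_{L^2}$, and \eqref{linest} follows from Lemma~\ref{L:duh} by absorption.

For any $\nu\ge0$ we may test the equation for $z$ with $w$. To justify this, replace $w$ by $\chi_jw$, mollify, and pass to the limit. We may also test the equation for $w^0$ with $z$. Subtracting the results gives
\begin{equation}\label{action}
\A(z,z)=\A(z,w)-\A(z,w^0)=-\iint_JVw^2+\Omega(\vec z,\vec w^{\,0})(t_2).
\end{equation}
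If $\nu=0$, then $\iint V_1w^2=m^2$. So \eqref{duh0} yields
\[
\|\vec z(t_2)\|_*^2+\|z\|_{L^q}^2+C_1m^2\lesssim\|\vec z(t_2)\|_*\|\vec w(t_1)\|_*+\eps m^2+\eps\|w\|_{L^q}^2 .
\]
Together with the bound for $w^0$, this proves \eqref{linest}.

For the last claim, let $\xi(t)$ be $\vec w(t)$ evolved back to time $0$ by the linear flow. By \eqref{duh0}, \eqref{linest}, and \eqref{action},
\[
\|\xi(t_2)-\xi(t_1)\|_*^2\le C_1\Omega(\xi(t_2),\xi(t_1))+o(1)
\]
as $t_1\to\infty$, uniformly in $t_2>t_1$. Thus any weak limit point $\xi_\infty$ satisfies
\[
\|\xi_\infty-\xi(t_1)\|_*^2\le C_1\Omega(\xi_\infty,\xi(t_1))+o(1).
\]
If $\xi_\infty'$ is another, then $\|\xi_\infty-\xi_\infty'\|_*^2\le C_1\Omega(\xi_\infty,\xi_\infty')$. Exchanging their roles and using the antisymmetry of $\Omega$ shows that $\xi_\infty=\xi_\infty'$. So $\xi(t)\rightharpoonup\xi_\infty$, and the last display gives strong convergence.
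\end{proof}

\section{Local theory}\label{S:loc}

Fix data as in one of the three theorems, with energy $E$. If $\mu=-1$, fix $c_0>0$ with $E<(1-c_0)\Theta/d$.

\subsection{Approximating sequences}
We choose regular solutions $u_n$ with parameters $(a_n,N_n)$, where $N_n\to\infty$. Their data lie in $C_c^\infty(\R^d_*)$ and converge to $(u_0,u_1)$ in $\H$. If $\nu>0$ we take $a_n=a$. If $\nu=0$ we require that $a_n\downarrow a$ and
\begin{equation}\label{endapp}
(a_n-a)\||x|^{-1}u_n(0)\|_2^2\to0,\qquad\sup_{|t|\le n}\int_{\{|u_n|>N_n\}}|u_n(t)|^p\,dx\to0 .
\end{equation}

The argument that follows is carried out first for $\nu>0$, and then for $\nu=0$. For $\nu>0$ it shows that a subsequence of $\vec u_n$ converges in $C([-T,T];\H)$ for every $T$. This is what allows us to arrange \eqref{endapp}. We choose the data, then $a_n$, and then apply that convergence with the coupling $a_n$ and the data fixed to choose $N_n$.

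Let $e_n$ denote $e(u_n)$ formed with $D_{a_n}$. We have $E_{a_n,N_n}\to E$, and
\[
\|D_{a_n}f\|_2^2=\|Df\|_2^2+(a_n-a)\||x|^{-1}f\|_2^2\qquad(f\in\dot H^1).
\]
By energy conservation, \eqref{endapp}, and Lemma~\ref{L:trap}, there is $M$, depending only on an upper bound for $E$, such that $\int e_n(t)\le M^2$ on each bounded time interval for large $n$. The equation then bounds $\partial_t^2u_n$ in $\dot H^{-1}$.

By Arzel\`a--Ascoli and Rellich, we may pass to a subsequence such that $u_n\to u$ almost everywhere and
\[
\vec u_n(t_n)\rightharpoonup\vec u(t)\ \text{ in }\H\qquad\text{whenever }t_n\to t .
\]
The limit is a \emph{weak solution} of \eqref{nlw} on $\R$. By this we mean a distributional solution on $\R^d_*$ that is bounded and weakly continuous in $\H$. If $\mu=-1$, then $\|u(t)\|_p^p\le\|Du(t)\|_2^2\le(1-c_0)\Theta$ for all $t$.

\begin{lemma}\label{L:lsc}
The function $t\mapsto E_a[\vec u(t)]$ is lower semicontinuous and at most $E$. If it equals $E$ at $t$, then $\vec u_n(t_n)\to\vec u(t)$ in $\H$ whenever $t_n\to t$. In particular, if it equals $E$ on a compact interval $I$, then $\vec u_n\to\vec u$ in $C(I;\H)$.
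\end{lemma}

\begin{proof}
If $\nu=0$, then $E_a[\vec u_n(t_n)]\le E+o(1)$ by \eqref{endapp}. The claims follow from weak lower semicontinuity and the uniform convexity of $L^2$ and $L^p$.

Let $\nu>0$, and put $\vec r_n=\vec u_n(t_n)-\vec u(t)$. Uniformly in $N$,
\[
|G_N(r+f)-G_N(r)|\le\eps|r|^p+C_\eps|f|^p .
\]
The argument of Brezis and Lieb \cite{BL} therefore gives
\[
E=E_a[\vec u(t)]+E_{a,N_n}[\vec r_n]+o(1),\qquad\|r_n\|_p^p\le\|u_n(t_n)\|_p^p+o(1).
\]
If $\mu=-1$, the second relation shows that $\|r_n\|_p^p\le\Theta$ for large $n$, so \eqref{coer} applies. For either sign of $\mu$ we get $E_{a,N_n}[\vec r_n]\gtrsim\|\vec r_n\|_{\dot H^1\times L^2}^2$. This proves the upper bound and the strong convergence. The same argument applied to $\vec u(t_n)$ gives lower semicontinuity.
\end{proof}

\begin{lemma}[Exterior energy]\label{L:ext}
Let $0<r_1<r_2\le\infty$, and let $\eta$ be small. If
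\[
\limsup_{n\to\infty}\int_{r_1/2\le|x-x_0|\le2r_2}e_n(t_0)\le\eta,
\]
then for every $T<\infty$,
\[
\limsup_{n\to\infty}\ \sup_{|t|\le T}\int_{r_1+|t-t_0|<|x-x_0|<r_2-|t-t_0|}e_n(t)\lesssim\eta^{2/p}.
\]
The same bound holds for $e(u)$.
\end{lemma}

\begin{proof}
Let $\chi$ equal $1$ on $r_1\le|x-x_0|\le r_2$, be supported in the larger annulus, and satisfy $\|\nabla\chi\|_d\lesssim1$. The data $\chi\vec u_n(t_0)$ satisfy $\int e\lesssim\eta^{2/p}$. By finite speed of propagation, the corresponding regular solution agrees with $u_n$ on the stated region. Its energy controls $e_n$ there. This follows from Lemma~\ref{L:trap} if $\mu=-1$, from Sobolev's inequality if $\mu=1$ and $\nu>0$, and from \eqref{endapp} if $\nu=0$. The bound passes to weak limits.
\end{proof}

\subsection{Control of the maximal function}

\begin{lemma}[Differences]\label{L:diff}
There is $\eps_0=\eps_0(M)\in(0,1)$ such that Proposition~\ref{P:lin} applies to $w$ in each of the following cases:
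\begin{itemize}
\item[(i)] $w=v-\tilde v$, where $v,\tilde v$ are weak solutions on $I$ that have the same data at some time, satisfy $\int e\le M^2$, and have $Z(I)$ norms at most $\eps_0$;
\item[(ii)] $w=\delta_hv$ on $I\cap(I-h)$, where $v$ is such a weak solution, or $v=u_n$ with $n$ large, $I$ compact, and $\|u_n\|_{Z(I)}\le\eps_0$.
\end{itemize}
In case (i), $v=\tilde v$. In particular, solutions of \eqref{nlw} are unique. Case (i) also holds if $\tilde v$ is instead sufficiently small in $L^{2(d+1)/(d-2)}_{t,x}$.
\end{lemma}

\begin{proof}
The potential $V$ is $\mu$ times a difference quotient of $F$ or $F_{N_n}$. For $u_n$ it has the additional term $(a_n-a)|x|^{-2}$, which we put in $V_1$. Both parts are nonnegative when $\nu=0$.

Let $U=\sup_{t\in I}|v|$ in case (ii), and $U=\sup_{t\in I}\max\{|v|,|\tilde v|\}$ in case (i). The difference quotient is $O(U^{p-2})$, and it is bounded in $L^\infty_tL^{d/2}_x$ in terms of $M$. Put $\lambda=2\eps_0|I|^{-k}$. The definition of $Z$ gives $\|U1_{\{U>\lambda\}}\|_{L^{p,\infty}}\lesssim\eps_0$.

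We assign the quotient to $V_1$ where $U>\lambda$, and to $V_2$ elsewhere. Then $V_1$ is dominated by a function of $x$ that is small in $L^{d/2,\infty}$. If $I$ is unbounded, then $V_2=0$. Otherwise,
\[
\iint|V_2|^{\frac{d+1}2}\lesssim_M|I|\,\lambda^{\frac{p-2}2}\lesssim\eps_0^{\frac{p-2}2}.
\]
The remaining hypotheses of Proposition~\ref{P:lin} follow from the energy bounds, and from Hardy's inequality in the case of $u_n$. For the last claim, assign the quotient to $V_2$ wherever $|\tilde v|>|v|$.
\end{proof}

From now on constants may depend on $M$. The next estimate replaces the energy-level Strichartz theory.

\begin{proposition}\label{P:max}
There are $\eta_0,c>0$ such that, if $I$ is a compact interval and
\[
\limsup_{n\to\infty}\ \sup_{t\in I,\,x\in\R^d}\|u_n(t)\|_{L^p(B(x,|I|))}<\eta\le\eta_0,
\]
then $\|u\|_{Z(I)}\lesssim\eta^c$.
\end{proposition}

\begin{proof}
By Fatou's lemma it suffices to bound $v=u_n$ for large $n$. Since $v_t\in C_tL^p_x$, the norm $\|v\|_{Z([t_0,t])}$ is continuous in $t$ and tends to zero as $t\downarrow t_0$. By a continuity argument, we may therefore assume that $\|v\|_{Z(I)}\le\eps_0$. Put $U=\sup_{t\in I}|v|$.

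The energy bounds give $\|D\delta_hv\|_2+\|\delta_hv_t\|_2\lesssim1$ and $\|\delta_hv\|_2+\|\delta_hv_t\|_{\dot H^{-1}}\lesssim h$. By interpolation and \eqref{equiv}, $\|\delta_h\vec v\|_*\lesssim h^{1/2}$. Lemma~\ref{L:diff} then yields
\begin{equation}\label{besov}
\|\delta_hv\|_{L^q((I\cap(I-h))\times\R^d)}\lesssim h^{1/2}.
\end{equation}

Fix a set $S$ with $|S|=m^d$ and $m\le|I|$. Let $0<\theta\le\frac14$, $h=\theta m$, and $r=\theta^2m$. By symmetry we consider only $t$ in the left half of $I$. Put
\[
\Av_hv(t)=\frac1h\int_t^{t+h}v,\qquad\bar v=\Av_h\Av_hv .
\]
We have $\Av_{2h}v-\Av_hv=\frac12\Av_h\delta_hv$. Telescoping and using H\"older's inequality in $t$, we find
\[
|v-\bar v|(t,x)\lesssim g(x):=\sum_{j\ge1}(2^{-j}h)^{-1/q}\|\delta_{2^{-j}h}v(\cdot,x)\|_{L^q_t} .
\]
By \eqref{besov}, $\|g\|_q\lesssim h^\kappa$. Hence $\int_Sg\lesssim\theta^\kappa m^{k+2}$.

The mean value formula expresses $\bar v(t,x)$ as its average over $B(x,r)$ plus $\Gamma_r*(-\Delta\bar v)$, where $\Gamma_r\ge0$ and $\int\Gamma_r\sim r^2$. The average is $O(r^{-k}\eta)$. Since $\bar v_{tt}=h^{-2}\delta_h^2v$, the equation gives
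\[
|\Delta\bar v|\lesssim h^{-2}U+|x|^{-2}U+U^{p-1}.
\]
The decreasing rearrangement of $U$ satisfies $U^*(s)\le s^{-1/p}$ for $s\le m^d$. So the integral of the right side over any translate of $S$ is $O(h^{-2}m^{k+2}+m^k)$.

Combining these bounds, and noting that $|S|^{1/p'}=m^{k+2}$, we get
\[
|S|^{-1/p'}\int_SU\lesssim\theta^\kappa+\theta^{-2k}\eta+\theta^2 .
\]
Choose $\theta=\eta^{1/(2k+\kappa)}$. For small $\eta_0$ this closes the continuity argument.
\end{proof}

\begin{proposition}\label{P:cons}
\emph{(i)} If $E_a[\vec u(t_0)]=E$, then $\|u\|_{Z([t_0-\ell,t_0+\ell])}\to0$ as $\ell\to0$.

\emph{(ii)} If $I$ is compact and $\|u\|_{Z(I)}\le\eps_0$, then $E_a[\vec u(t)]$ is constant on $I$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:lsc},
\[
\lim_{\ell\to0}\limsup_{n\to\infty}\sup_{|t-t_0|\le\ell}\|u_n(t)-u(t_0)\|_p=0 .
\]
So (i) follows from Proposition~\ref{P:max}.

For (ii), let $t_1\in I$. The data $\vec u(t_1)$ again satisfy the hypotheses of the theorem, with the same $M$ and $c_0$. Repeat the construction starting at time $t_1$. We obtain a weak solution $\tilde u$ whose energy is at most $E_a[\vec u(t_1)]$ at all times. By (i) and Lemma~\ref{L:diff}, $\tilde u=u$ near $t_1$ in $I$. Thus every point of $I$ is a local maximum of $E_a[\vec u(\cdot)]$. The sublevel sets of this lower semicontinuous function are therefore both open and closed in $I$, so it is constant.
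\end{proof}

\section{Decay inside light cones}\label{S:cone}

\begin{proposition}\label{P:cone}
For every $\eps>0$ there are $\Lambda>4$ and $\eta\in(0,\eps)$, depending also on $M$ and $c_0$, with the following property. Let $v$ be a regular solution with parameters $(a',N)$, where $|a'-a|\le1$, and with $\int e(v(t))\le M^2$ for $4\le t\le\Lambda$. If $\mu=-1$, assume that $a'=a$ and that $v$ satisfies \eqref{trap}. Let $x_0=0$ or, except in the setting of Theorem~\ref{T:rad}, let $|x_0|\ge1/\eta$. If
\begin{equation}\label{shell}
\int_{1\le t-|x-x_0|\le2}e(v(t))\,dx+\int_{\{|v|>N\}}|v(t)|^p\,dx\le\eta\qquad(4\le t\le\Lambda),
\end{equation}
then $\int_{|x-x_0|\le\Lambda-2}|v(\Lambda)|^p\,dx\le\eps$.
\end{proposition}

\begin{proof}
Let $\Lambda=e^{2m+2}$ with $m\ge12$ to be chosen. We write $o(1)$ for quantities that tend to zero as $\eta\to0$ with $\Lambda$ fixed. Constants in $\lesssim$ are independent of $\Lambda$ and $\eta$ unless indicated. We work in
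\[
\mathcal K=\{4\le t\le\Lambda,\ t-|x-x_0|\ge1\}.
\]
If $x_0\ne0$, the potential term is $o(1)$ in $L^2(\mathcal K)$. We then treat it as an error, translate $x_0$ to the origin, and read $a'=0$ and $D=\nabla$ below. Recall that \eqref{sob} and \eqref{coer} remain valid in that case.

\emph{Step 1: Change of variables.} Put
\[
\rho=e^s=\sqrt{t^2-|x|^2},\qquad y=\frac x{t+\rho},\qquad\omega=\frac2{1-|y|^2},\qquad f=(t+\rho)^kv .
\]
Then $|y|<1$, $t+\rho=\rho\omega$, and the Minkowski metric is $-d\rho^2+\rho^2\omega^2|dy|^2$. Let $\Delta_{\mathbb H}$ be the Laplacian of the hyperbolic metric $\omega^2|dy|^2$. The function $\tilde f=\rho^kv=\omega^{-k}f$ satisfies
\[
(\partial_t^2-\Delta)v=\rho^{-k-2}\bigl(\tilde f_{ss}+\tilde f_s-\Delta_{\mathbb H}\tilde f-\tfrac{d(d-2)}4\tilde f\bigr).
\]
By conformal covariance, $(-\Delta_{\mathbb H}-\frac{d(d-2)}4)\tilde f=-\omega^{-k-2}\Delta_yf$. Since $x=\rho\omega y$, equation \eqref{reg} becomes
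\begin{equation}\label{damped}
\omega^2(f_{ss}+f_s)+\L_{a'}f+\mu(\rho\omega)^{k+2}F_N(v)=0 ,
\end{equation}
where $\L_{a'}$ now acts in $y$. The last term equals $\mu F(f)$ where $|v|\le N$. Computing Jacobians gives
\begin{equation}\label{jac}
|f|^pdy=\tfrac\rho t|v|^pdx\ \text{ on }\{\rho=\text{const}\},\qquad|f|^pdy=\tfrac t\rho|v|^pdx\ \text{ on }\{t=\text{const}\}.
\end{equation}
On $\mathcal K$ we have $\frac12\log t\le s\le\log t$. Also, since $D=|\cdot|^{-\sigma}\nabla|\cdot|^\sigma$ in either set of variables,
\[
|f|+|f_s|+|Df|\lesssim_\Lambda|v|+|v_t|+|Dv| .
\]

Put $\mathbf e=\frac12\omega^2f_s^2+\frac12|Df|^2+\mu(\rho\omega)^dG_N(v)$. Multiplying \eqref{damped} by $f_s$ and by $f$ gives
\begin{gather}
\partial_s\mathbf e-\dv(f_sDf)+\omega^2f_s^2=o(1),\label{id1}\\
\partial_s\bigl[\omega^2(ff_s+\tfrac12f^2)\bigr]-\dv(fDf)-\omega^2f_s^2+|Df|^2+\mu|f|^p=o(1),\label{id2}
\end{gather}
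with errors in $L^1(\mathcal K)$. The errors caused by the truncation are $O_\Lambda(|v|^p)$ and are supported in $\{|v|>N\}$, so \eqref{shell} controls them.

These identities hold across the axis $y=0$. Indeed, $v$ is locally $H^2$ off the axis. Moreover $(|f|+|f_s|)/|y|\in L^2(\mathcal K)$, by Hardy's inequality for $v$ and $v_t$. So the flux through a cutoff at $|y|\sim r$ vanishes as $r\to0$.

Let $\chi=\chi(t-|x|)\in[0,1]$ be smooth, equal to $0$ for $t-|x|\le1$ and to $1$ for $t-|x|\ge2$. Put $g=\chi f$. By \eqref{shell}, all terms below that are supported where $0<\chi<1$ are $o(1)$. This holds both for integrals over $\mathcal K$ and, uniformly in $t$, for integrals over slices $\{t=\text{const}\}$.

\emph{Step 2: A bound on hyperboloids.} Let $2\le s\le m+1$. The part of this hyperboloid that meets the support of $\chi$ lies in $\mathcal K$. If $\mu=-1$, apply \eqref{trap} with $\psi=\min\{\sqrt{\rho^2+|x|^2},\Lambda\}$. By \eqref{jac} and $\rho\le t$, we get $\|g(s)\|_p^p\le(1-c_0)\Theta$. Using \eqref{coer}, we obtain for either sign of $\mu$
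\begin{equation}\label{hypcoer}
\|Dg(s)\|_2^2+\mu\|g(s)\|_p^p\gtrsim\|Dg(s)\|_2^2+\|g(s)\|_p^p .
\end{equation}

Add \eqref{id1} to one half of \eqref{id2}. The resulting density is
\[
\mathbf p=\tfrac12\omega^2\bigl[(f_s+\tfrac12f)^2+\tfrac14f^2\bigr]+\tfrac12|Df|^2+\mu(\rho\omega)^dG_N(v).
\]
Test against $\theta(s)\chi^2$, where $\theta$ is piecewise linear, equals $1$ on $[3,m]$, and vanishes outside $[2,m+1]$. This gives
\[
\tfrac12\iint\theta\chi^2\bigl(\omega^2f_s^2+|Df|^2+\mu|f|^p\bigr)\,dy\,ds=\iint\theta'\chi^2\mathbf p\,dy\,ds+o(1).
\]
On the right, the range $2\le s\le3$ lies in $\{t\le e^6\}$ and contributes $O(1)$. On $m\le s\le m+1$ we have $\theta'\le0$, so by \eqref{hypcoer} this range contributes at most $o(1)$. Applying \eqref{hypcoer} on the left as well, we conclude that
\begin{equation}\label{bulk}
\int_3^m\!\!\int\chi^2\bigl(\omega^2f_s^2+|Df|^2\bigr)+|g|^p\,dy\,ds\lesssim1+o(1).
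\end{equation}

\emph{Step 3: Slices of constant time.} The slice at time $t$ is the graph
\[
s=\log t+\psi(y),\qquad\psi=-\log(\omega-1),\qquad|\nabla\psi|=\tfrac{2|y|}{1+|y|^2}\,\omega\le\omega .
\]
Let $g^t(y)$ be the restriction of $g$ to this graph. Define
\[
b(t)=\|g^t\|_p^p,\qquad\mathcal F(t)=\int\chi^2\bigl(\mathbf e+f_sDf\cdot\nabla\psi\bigr)\big|_{s=\log t+\psi}\,dy .
\]
Both functions are continuous in $t$. Testing \eqref{id1} against $\chi^2$ times a function of $t$ shows that
\begin{equation}\label{mono}
\mathcal F(t_2)\le\mathcal F(t_1)+o(1)\qquad(4\le t_1\le t_2\le\Lambda).
\end{equation}
Completing the square, the integrand of $\mathcal F$ is $\chi^2$ times
\[
\tfrac12(\omega^2-|\nabla\psi|^2)f_s^2+\tfrac12|Df+f_s\nabla\psi|^2+\mu(\rho\omega)^dG_N(v).
\]
Hence
\[
\mathcal F(t)\ge\tfrac12\|Dg^t\|_2^2+\tfrac\mu pb(t)-o(1).
\]
It follows that $\mathcal F(t)\ge b(t)/p-o(1)$ if $\mu=1$. If $\mu=-1$ and $b(t)\le\Theta$, then $\mathcal F(t)\ge b(t)/d-o(1)$ by \eqref{coer}.

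The slices with $6\le\log t\le m$ meet the support of $\chi$ only where $3\le s\le m$, and $dy\,ds=dy\,d\log t$. By \eqref{bulk}, one of these slices satisfies
\[
|\mathcal F(t_1)|+b(t_1)\lesssim m^{-1}+o(1).
\]
Take $m$ large and then $\eta$ small. By \eqref{mono} and the continuity of $b$, we obtain $b(t)\lesssim m^{-1}+o(1)$ for all $t\in[t_1,\Lambda]$. Finally, \eqref{jac} and $t\ge\rho$ give $\int\chi^p|v(\Lambda)|^pdx\le b(\Lambda)\le\eps$.
\end{proof}

\section{Preclusion of finite-time blowup}\label{S:blow}

Let $T^*$ be the supremum of those $T$ for which $E_a[\vec u(t)]=E$ on $[0,T]$. By Proposition~\ref{P:cons}, $T^*>0$. By Lemma~\ref{L:lsc}, $\vec u_n\to\vec u$ in $C(I;\H)$ for every compact $I\subset[0,T^*)$. In particular,
\begin{equation}\label{trunc}
\sup_{t\in I}\int_{\{|u_n|>N_n\}}|u_n(t)|^p\,dx\to0 .
\end{equation}
Lemma~\ref{L:ext}, applied at $t_0=0$, shows that for every $T<\infty$,
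\begin{equation}\label{far}
\limsup_{n\to\infty}\sup_{|t|\le T}\int_{|x|>R+|t|}e_n(t)+\sup_{t\in\R}\int_{|x|>R+|t|}e(u(t))\le\eps(R),
\end{equation}
where $\eps(R)$ is independent of $T$ and tends to zero as $R\to\infty$.

\begin{proposition}\label{P:glob}
$T^*=\infty$.
\end{proposition}

\begin{proof}
Suppose that $T=T^*<\infty$, and let $\eps>0$. We claim that every $x_0\in\R^d$ has a radius $r>0$ such that
\begin{equation}\label{noconc}
\limsup_{t\uparrow T}\int_{|x-x_0|<3r}|u(t)|^p\,dx\le2\eps .
\end{equation}
In the setting of Theorem~\ref{T:rad}, this follows for $x_0\ne0$ from the radial estimate $|u(t,x)|\lesssim|x|^{-k}$. In all other cases we argue as follows.

Take $\Lambda$ and $\eta$ from Proposition~\ref{P:cone}. Along a subsequence, $e_n(T)\,dx$ converges weak-$*$ to a finite measure. The mass that this measure gives to $\{0<|x-x_0|\le8r\}$ tends to zero with $r$. For small $r$, Lemma~\ref{L:ext} with $t_0=T$ and $r_2=4r$ therefore gives
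\begin{equation}\label{annulus}
\limsup_{n\to\infty}\sup_{T-r\le t\le T}\int_{r_1+T-t<|x-x_0|<3r}e_n(t)\le\tfrac\eta2\qquad\text{for every }r_1>0 .
\end{equation}

For small $\lambda>0$, consider
\[
v(t',x')=\lambda^ku_n(T-\lambda(t'-3),\lambda x'),
\]
with center $x_0/\lambda$. This center is either zero or large. In the original variables, the shell in \eqref{shell} is
\[
\lambda\le|x-x_0|-(T-t)\le2\lambda,\qquad\lambda\le T-t\le(\Lambda-3)\lambda .
\]
So \eqref{trunc} and \eqref{annulus} verify \eqref{shell} for large $n$. Apply Proposition~\ref{P:cone} and let $n\to\infty$. We obtain
\[
\int_{|x-x_0|\le T-t+\lambda}|u(t)|^p\,dx\le\eps\qquad\text{at }t=T-(\Lambda-3)\lambda .
\]
Every $t<T$ close to $T$ has this form. Combining this with \eqref{annulus} proves \eqref{noconc}.

By \eqref{far}, \eqref{noconc}, and a finite covering, there is $\ell>0$ such that
\[
\sup_{T-\ell\le t<T}\ \sup_{x\in\R^d}\int_{B(x,\ell)}|u(t)|^p\le3\eps .
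\]
Take $\eps$ small. Apply Proposition~\ref{P:max} on $[T-\ell,t_1]$, where $\vec u_n\to\vec u$ uniformly, and let $t_1\uparrow T$. This gives $\|u\|_{Z([T-\ell,T])}\le\eps_0$. By Proposition~\ref{P:cons}(ii), $E_a[\vec u(T)]=E$. Parts (i) and (ii) of that proposition then show that the energy equals $E$ beyond $T$, which is a contradiction.
\end{proof}

The same argument applies to negative times. By Lemma~\ref{L:lsc}, Lemma~\ref{L:diff}, and Proposition~\ref{P:cons}(i), $u$ is the unique global solution. It conserves energy, and $\vec u_n\to\vec u$ in $C([-T,T];\H)$ for every $T$.

\section{Scattering}\label{S:scat}

\begin{proof}[Proof of Theorems~\ref{T:def}, \ref{T:foc}, and \ref{T:rad}]
It remains to prove scattering. By time reversal we need only consider $t\to+\infty$.

\emph{Step 1: Decay of the potential energy.} Apply Proposition~\ref{P:cone} to $\lambda^ku_n(\lambda(t'-3),\lambda x')$, with $x_0=0$ and $\lambda$ large. Hypothesis \eqref{shell} follows from \eqref{trunc} and \eqref{far}. At $t=(\Lambda-3)\lambda$ we obtain $\int_{|x|\le t+\lambda}|u(t)|^p\le\eps$. Together with \eqref{far}, this shows that
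\begin{equation}\label{decay}
\|u(t)\|_p\to0\qquad\text{as }t\to\infty .
\end{equation}
Now apply Proposition~\ref{P:max} on $[T,T']$ and let $T'\to\infty$. For large $T$ we get $\|u\|_{Z([T,\infty))}\le\eps_0$.

Put $\Xi(t)=e^{it\sqrt\L}\mathbf u(t)$. As in the proof of Proposition~\ref{P:max}, $\|\delta_h\vec u(T)\|_*$ is finite. By Lemma~\ref{L:diff} and Proposition~\ref{P:lin}, for each $h>0$,
\begin{equation}\label{diffscat}
\L^{-1/4}\bigl(e^{-ih\sqrt\L}\,\Xi(t+h)-\Xi(t)\bigr)\quad\text{converges in }L^2\text{ as }t\to\infty .
\end{equation}

\emph{Step 2: The weak limit.} We claim that $\Xi(t+h)-\Xi(t)\rightharpoonup0$. Since $\ker\L=\{0\}$, it suffices to test against real linear waves $\psi$ whose spectral support is a compact subset of $(0,\infty)$. Thus we must show that $\delta_h[\langle Du,D\psi\rangle+\langle u_t,\psi_t\rangle]\to0$.

Let $\chi\in C_c^\infty$ equal $1$ near the origin, with $0\le\chi\le1$. The two equations give
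\begin{align*}
\frac d{dt}\bigl[\langle Du,D\psi\rangle&+\langle u_t,(1-\chi)\psi_t\rangle\bigr]\\
&=\langle u_t,\chi\L\psi\rangle+\langle u,\L(\chi\psi_t)\rangle-\mu\langle F(u),(1-\chi)\psi_t\rangle .
\end{align*}
The function $\L(\chi\psi_t)$ is bounded in $L^2$ with fixed compact support, and $(1-\chi)\psi_t$ is bounded in $H^1$. So the last two terms tend to zero by \eqref{decay}. By \eqref{equiv}, $\psi_t$ and $\L\psi$ are bounded in $L^{2d/(d-1)}$. Hence $\|\chi\psi_t\|_2+\|\chi\L\psi\|_2$ is small, uniformly in $t$, when the support of $\chi$ is small. This proves the claim.

Let $\mathbf u_+$ be a weak limit point of $\Xi(t)$ as $t\to\infty$. By the claim, the limit in \eqref{diffscat} equals $\L^{-1/4}(e^{-ih\sqrt\L}-1)\mathbf u_+$ for every $h$. These limits determine $\mathbf u_+$, so $\Xi(t)\rightharpoonup\mathbf u_+$. It now suffices to prove that
\begin{equation}\label{norm}
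\|\mathbf u_+\|_2^2=2E ,
\end{equation}
because $\|\Xi(t)\|_2^2\to2E$ by \eqref{decay}.

\emph{Step 3: No energy is lost.} Put
\[
v_t=\Im(e^{-it\sqrt\L}\mathbf u_+),\qquad Y=u_t-v_t,\qquad z_h(t)=\int_t^{t+h}Y .
\]
For $R\ge T$ let $c_h(R)=h^{-1/2}\sup_{t\ge R}\|\vec z_h(t)\|_*$. By Step~2, $c_h(R)\to0$ as $R\to\infty$ for each $h$. Applying \eqref{linest} to $\delta_hu$ and letting $t_0\to\infty$ gives
\[
c_h(R)\lesssim h^{-1/2}\|\L^{-1/4}(e^{-ih\sqrt\L}-1)\mathbf u_+\|_2 .
\]
By the spectral theorem, the right side is square summable over $h\in2^{\mathbb Z}$. Thus $\sum_hc_h(R)^2\to0$ by dominated convergence.

Let $R\in2^{\mathbb Z}$, and expand $Y$ in the Haar basis of $[R,2R]$. On a dyadic interval $[t,t+2h]$, the coefficient of the $\pm1$-valued Haar function is $\frac1{2h}\delta_hz_h(t)$, up to sign. It satisfies
\[
\|\delta_hz_h\|_2^2\le\|\L^{1/4}\delta_hz_h\|_2\,\|\L^{-1/4}\delta_hz_h\|_2\le2h^2c_h(R)^2 .
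\]
Parseval's identity therefore gives
\[
\frac1R\int_R^{2R}\|Y\|_2^2\,dt\le\Bigl\|\frac1R\int_R^{2R}Y\,dt\Bigr\|_2^2+\sum_hc_h(R)^2 .
\]
The mean of $v_t$ tends to zero by the spectral theorem. The mean of $u_t$ is $R^{-1}(u(2R)-u(R))$. It tends to zero in $L^2(|x|\le4R)$ by H\"older's inequality and \eqref{decay}, and in $L^2(|x|>4R)$ by \eqref{far}. Using the spectral theorem once more, we conclude that
\[
\lim_{R\to\infty}\frac1R\int_R^{2R}\|u_t\|_2^2\,dt=\lim_{R\to\infty}\frac1R\int_R^{2R}\|v_t\|_2^2\,dt=\tfrac12\|\mathbf u_+\|_2^2 .
\]

Finally, test \eqref{nlw} on $[R,2R]$ against $\chi(x/4R)u$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball. The boundary terms are $O(R\sup_{t\ge R}\|u(t)\|_p)$. By \eqref{decay} and \eqref{far},
\[
\frac1R\int_R^{2R}\bigl(\|u_t\|_2^2-\|Du\|_2^2\bigr)dt\to0 .
\]
So the mean of $\|\mathbf u(t)\|_2^2$ over $[R,2R]$ tends to $\|\mathbf u_+\|_2^2$. This proves \eqref{norm} and completes the proof.
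\end{proof}

\end{document}
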